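\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\RR{{\mathcal R}}
\def\B{{\mathcal B}}
\def\D{{\mathcal D}}
\def\J{{\mathcal J}}
\def\M{{\mathcal M}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\N{{\bf N}}
\def\one{{\bf 1}}
\def\Gr{{\rm Gr}}
\def\Ch{{\rm Ch}}
\def\Dr{{\rm Dr}}
\def\tDelta{{\tilde\Delta}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Conv}{Conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Nonnegative configuration space via Chow forms}
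\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arkani-Hamed, Lam, and Spradlin proved that the totally nonnegative part of the Chow quotient of the Grassmannian is, as a stratified space, homeomorphic to a polytope. Its strata correspond to the regular positroid subdivisions of the hypersimplex, and to the cones of the positive tropical Grassmannian and of the positive Dressian. We give a short proof of these results, in which the homeomorphism is a linear projection read off from the Chow form. We also give a short inductive proof that a rational positive tropical Pl\"ucker vector with arbitrary matroid support is realizable.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this paper is to give short proofs of the main results of Arkani-Hamed, Lam, and Spradlin \cite[Theorems 1.1--1.3]{ALS} on {\it nonnegative configuration space}. We use no cluster algebras, weak separation, plabic graphs, or classification of positroids. Beyond standard facts on polytopes and matroids, we quote four classical results: Lindstr\"om's lemma, the moment map of a toric variety, the relation between Chow forms and secondary polytopes, and the alcove triangulation.

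\subsection{}
Fix $0<k<n$, and write $\B=\binom{[n]}{k}$ and $N=k(n-k)$. A real point of the Grassmannian $\Gr(k,n)$ lies in $\Gr(k,n)_{>0}$ (resp.\ $\Gr(k,n)_{\geq 0}$) if its Pl\"ucker coordinates $\Delta_I$, $I\in\B$, can all be taken positive (resp.\ nonnegative). Matroids of points of $\Gr(k,n)_{\geq 0}$ are called {\it positroids} \cite{Pos}. We identify a matroid with its set of bases $I$, and its polytope is the convex hull of the vectors $e_I=\sum_{i\in I}e_i$. The polytope of $\B$ is the hypersimplex $\Delta(k,n)$, and $\D(k,n)$ denotes the set of its regular subdivisions into positroid polytopes.

The torus $T=(\C^\times)^n/\C^\times$ acts on $\Gr(k,n)$. Kapranov's Chow quotient $\Ch(k,n)$ is the closure, in the Chow variety, of the set of generic orbit closures $\overline{T\cdot V}$ \cite{Kap}. Nonnegative configuration space $\Ch(k,n)_{\geq 0}$ is the closure, in the analytic topology, of the set of those with $V\in\Gr(k,n)_{>0}$. For a subdivision $\tDelta$ of $\Delta(k,n)$, let $\Theta_{\tDelta,>0}\subset\Ch(k,n)_{\geq 0}$ consist of the cycles whose components are orbit closures having the maximal cells of $\tDelta$ as their moment polytopes. The nonempty sets $\Theta_{\tDelta,>0}$ are the {\it positive Chow cells}.

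\subsection{}
For a $(k-2)$-subset $S$ and $a<b<c<d$ outside $S$, the three-term Pl\"ucker relation and its positive tropical version read
\begin{align}
\Delta_{Sac}\Delta_{Sbd}&=\Delta_{Sab}\Delta_{Scd}+\Delta_{Sad}\Delta_{Sbc},\label{eq:three}\\
q_{Sac}+q_{Sbd}&=\min(q_{Sab}+q_{Scd},\;q_{Sad}+q_{Sbc}).\label{eq:trop}
\end{align}
A {\it positive tropical Pl\"ucker vector} is a solution $q\in(\R\cup\{\infty\})^{\B}$ of all the relations \eqref{eq:trop} whose support $\{I\mid q_I<\infty\}$ is a matroid. Those with support $\M$ form the set $\Dr(\M)_{>0}\subset\R^\M$. The {\it positive Dressian} is $\Dr(k,n)_{>0}:=\Dr(\B)_{>0}$.

Let $\RR$ be the field of real Puiseux series in $t$, ordered by the sign of the lowest coefficient, and let $\val$ be its valuation. We call $q$ {\it realizable} if some $k\times n$ matrix over $\RR$ has $\Delta_I\geq 0$ and $\val\Delta_I=q_I$ for all $I$. The closure in $\R^\M$ of the realizable vectors with support $\M$ is denoted $\Trop_{>0}\Pi_\M$. For $\M=\B$ this is the {\it positive tropical Grassmannian} $\Trop_{>0}\Gr(k,n)$ of \cite{SW}. Since $\val$ turns sums of nonnegative elements into minima, $\Trop_{>0}\Pi_\M\subseteq\Dr(\M)_{>0}$.

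\subsection{}
We prove the following three theorems of \cite{ALS}.

\begin{theorem}\label{thm:bij}
The following sets are in canonical bijection:
\begin{enumerate}
\item the positive Chow cells of $\Ch(k,n)_{\geq 0}$;
\item the set $\D(k,n)$;
\item the cones of $\Trop_{>0}\Gr(k,n)$;
\item the cones of $\Dr(k,n)_{>0}$.
\end{enumerate}
\end{theorem}

The cones may be taken from any of the three fan structures considered in \cite{ALS}. We recall these in \S\ref{ssec:fans} and show that they agree.

\begin{theorem}\label{thm:top}
There is a polytope $Q$ of dimension $k(n-k)-(n-1)$ and a homeomorphism $\Ch(k,n)_{\geq 0}\simeq Q$ carrying the positive Chow cells onto the relatively open faces of $Q$. Thus each $\Theta_{\tDelta,>0}$, $\tDelta\in\D(k,n)$, is an open ball. Its closure is a closed ball, equal to the union of the cells $\Theta_{\tDelta',>0}$ for which $\tDelta'\in\D(k,n)$ refines $\tDelta$.
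\end{theorem}

\begin{theorem}\label{thm:real}
A positive tropical Pl\"ucker vector with entries in $\Q\cup\{\infty\}$ is realizable. Consequently $\Trop_{>0}\Pi_\M=\Dr(\M)_{>0}$ for every $\M$.
\end{theorem}

\subsection{}
Let us describe the proof of Theorem~\ref{thm:top}. In \cite{ALS}, an open subset of $\Ch(k,n)$ is mapped to a toric variety by means of a ring of nearly convergent functions. Injectivity is then checked on each component of a cycle, using a cluster and a gauge-fix adapted to its positroid.

We keep the toric variety but reverse the arrow. The Chow coordinates of $\overline{T\cdot V}$ are monomials in the $\Delta_I(V)$. In a path parametrization $V=V(x)$ they become polynomials in $x$ with positive coefficients. Hence $\Ch(k,n)_{\geq 0}$ is a linear projection of the nonnegative part of a toric variety. The projection is injective because the parameters $x$ are in turn Laurent monomials in the $\Delta_I$. One parametrization serves for all strata.

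\subsection{}
Theorems~\ref{thm:bij} and~\ref{thm:top} need Theorem~\ref{thm:real} only for $\M=\B$, where it follows from the path parametrization. For general $\M$, the two proofs in \cite{ALS} use weak separation and tropical bridge reduction. We show instead that {\it every} realization of the deletion of $n$ extends to a realization of the whole vector. Since we construct actual vectors, no Pl\"ucker relations have to be verified along the way.

\smallskip
\noindent
{\bf Organization.} In \S\ref{sec:toric}, we recall what we need about toric varieties and Chow forms. In \S\ref{sec:param}, we set up the parametrization, and in \S\ref{sec:sub} we treat subdivisions and fans. Theorems~\ref{thm:bij} and~\ref{thm:top} are proved in \S\ref{sec:top}. Theorem~\ref{thm:real} is proved in \S\ref{sec:real}, which can be read independently.

\begin{remark}
The material of \S\ref{sec:param} is known, and is included with proofs for completeness. The parametrization is a form of those in \cite{Pos,SW}, and the argument follows the flow model and standard basis of Danilov, Karzanov, and Koshevoy \cite{DKK}. The case $\M=\B$ of Theorem~\ref{thm:real} is also due to Speyer and Williams \cite{SW2}, and versions for flags appear in \cite{Bor,BEW}. Proposition~\ref{prop:positroid} is from \cite{ALS,LPW}, and arguing on octahedra goes back to \cite{Spe}. The equality of the secondary and Pl\"ucker fans is due to Olarte, Panizzut, and Schr\"oter \cite{OPS}. Our proof of it in the positive case rests on the known fact that positroid subdivisions coarsen the alcove triangulation; see for example \cite[proof of Lemma 8.13]{EL}. The idea of extending a positive parametrization to a nonnegative toric variety is that of Postnikov, Speyer, and Williams \cite[Lemma 3.1]{PSW}. The recursion \eqref{eq:rec} is the one underlying bridge reduction in \cite{Lam,ALS}. To our knowledge, the arguments of \S\ref{sec:top} and \S\ref{sec:real} are otherwise new.
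\end{remark}

\section{Toric varieties and Chow forms}\label{sec:toric}

\subsection{}
For a finite set or polytope $Z$ and a vector $y$, let $Z^y\subseteq Z$ be the subset on which $\langle\,\cdot\,,y\rangle$ is minimal. A {\it positive polynomial} is a nonzero polynomial $f(x_1,\ldots,x_N)$ with nonnegative coefficients. We write $\N[f]$ for its Newton polytope, and put $\Trop f(y)=\min_{u\in\N[f]}\langle u,y\rangle$. The operation $\Trop$ takes sums to minima and products to sums.

\begin{lemma}\label{lem:linear}
Let $C$ be a relatively open convex subset of a vector space, and let $\pi$ be a linear map from that space to $\R^N$. If $q\mapsto\Trop f(\pi(q))$ is linear on $C$, then the face $\N[f]^{\pi(q)}$ is the same for all $q\in C$.
\end{lemma}
\begin{proof}
For $u\in\N[f]$, the function $\langle u,\pi(q)\rangle-\Trop f(\pi(q))$ is linear and nonnegative on $C$. So it vanishes everywhere on $C$ or nowhere.
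\end{proof}

\subsection{}
Let $\U\subset\Z^N$ be finite, with convex hull $Q$. Let $\PP^\U_{\geq 0}$ be the simplex of points of $\PP^\U$ with nonnegative coordinates. For a nonempty face $G$ of $Q$ and $x\in\R_{>0}^N$, let $\xi(G,x)\in\PP^\U_{\geq 0}$ have coordinates $x^u$ for $u\in\U\cap G$, and $0$ otherwise. Writing $t^yx=(t^{y_i}x_i)_i$, we have
\begin{equation}\label{eq:xi}
\xi(Q^y,x)=\lim_{t\to 0^+}\xi(Q,t^yx).
\end{equation}
Put $Y_G=\{\xi(G,x)\mid x\in\R^N_{>0}\}$. The closure $Y$ of $Y_Q$ is the nonnegative part of the toric variety of $\U$.

\begin{theorem}[{\cite[\S4.2]{Ful}, \cite{Sot}}]\label{thm:moment}
The space $Y$ is the disjoint union of the $Y_G$. The moment map $\xi\mapsto\sum_u\xi_uu/\sum_u\xi_u$ is a homeomorphism $Y\to Q$ that sends each $Y_G$ onto the relative interior of $G$.
\end{theorem}

\subsection{}
A vector $q\in\R^\B$ induces a regular subdivision $\tDelta(q)$ of $\Delta(k,n)$. Its cells are the polytopes of the sets $F\subseteq\B$ on which $q_I+\sum_{i\in I}a_i$ is minimal, as $a$ ranges over $\R^n$. We identify a cell with the set $F$.

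The torus $(\C^\times)^\B$ acts on $\PP^\B$ by scaling coordinates. For $F\subseteq\B$, let $X_F\subset\PP^\B$ be the closure of the $T$-orbit of the point with coordinates $1$ on $F$ and $0$ elsewhere. Each translate $z\cdot X_F$ is an orbit closure whose moment polytope is the polytope of $F$. If all Pl\"ucker coordinates of $V$ are nonzero, then $\overline{T\cdot V}=\Delta(V)\cdot X_\B$.

The Chow form $R$ of $X_\B$ is the irreducible polynomial in the coefficients $c_{i,I}$ of $n$ linear forms on $\PP^\B$ that vanishes when these forms have a common zero on $X_\B$. Write $R=\sum_{m\in\W}R_m$, where $\W\subset\Z_{\geq 0}^\B$ and $R_m\neq 0$ has degree $m_I$ in the variables $c_{1,I},\ldots,c_{n,I}$ for each $I$. The Chow form of $z\cdot X_\B$ is obtained by substituting $z_Ic_{i,I}$ for $c_{i,I}$, so it equals $\sum_m z^mR_m$. The $R_m$ are linearly independent. We may therefore regard $\Ch(k,n)$ as a subset of $\PP^\W$, with
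\begin{equation}\label{eq:chow}
z\cdot X_\B=[z^m]_{m\in\W},\qquad \overline{T\cdot V}=[\Delta(V)^m]_{m\in\W}.
\end{equation}
We use the following result of Kapranov, Sturmfels, and Zelevinsky, which is a special case of a theorem about arbitrary projective toric varieties.

\begin{theorem}[{\cite{KSZ}; see \cite[Chapter 7 and Chapter 8, \S3]{GKZ}}]\label{thm:KSZ}\
\begin{enumerate}
\item The convex hull of $\W$ is the secondary polytope of $\Delta(k,n)$. In particular, $\W^{q'}\subseteq\W^q$ if and only if $\tDelta(q')$ refines $\tDelta(q)$.
\item For $q\in\Z^\B$, we have $\lim_{t\to 0}t^q\cdot X_\B=\sum_F\mu_FX_F$ in the Chow variety, where $F$ runs over the maximal cells of $\tDelta(q)$ and the $\mu_F$ are positive integers.
\end{enumerate}
\end{theorem}

By (1), the {\it secondary cone} $C(\tDelta)=\{q\mid\tDelta(q)=\tDelta\}$ of a regular subdivision is a relatively open convex cone. Its closure consists of the $q$ such that $\tDelta$ refines $\tDelta(q)$.

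\section{A positive parametrization}\label{sec:param}

\subsection{}
Give the point $(i,j)$ of the grid $[k]\times[n-k]$ the weight $x_{ij}$. Let $A_{ij}$ be the sum, over paths from $(i,1)$ to $(1,j)$ with steps $(0,1)$ and $(-1,0)$, of the product of the weights of the points visited. Define the $k\times n$ matrix
$$
V(x)=\big[\,(-1)^{k-1}e_k,\;\ldots,\;-e_2,\;e_1\;\big|\;A\,\big].
$$
Expanding along the first columns shows that the Pl\"ucker coordinate $\Delta_I(x)$ of $V(x)$ is the minor of $A$ with rows $\{i\in[k]\mid k+1-i\notin I\}$ and columns $\{j\in[n-k]\mid k+j\in I\}$.

By Lindstr\"om's lemma \cite{Lin}, the minor with rows $i_1<\cdots<i_s$ and columns $j_1<\cdots<j_s$ is the sum of the weights of the families of disjoint paths joining $(i_l,1)$ to $(1,j_l)$, for $l=1,\ldots,s$. One such family consists of the hooks turning at the points $(i_l,j_l)$. Thus every $\Delta_I(x)$ is a positive polynomial.

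For $0\leq i\leq k$ and $0\leq j\leq n-k$, let
$$
K_{ij}=[1,k-i]\cup[k-i+j+1,\,k+j].
$$
These are the $k$-subsets made up of an initial interval and one further interval, and $K_{0j}=K_{i0}=[k]$. For $i,j\geq 1$, the set $K_{ij}$ corresponds to the largest contiguous square submatrix of $A$ with last row $i$ and last column $j$. In this case the first path is a straight segment, and each later path is forced to be the hook around the rectangle filled by the earlier ones. Hence
\begin{equation}\label{eq:monomial}
\Delta_{K_{ij}}(x)=\prod_{i'\leq i,\;j'\leq j}x_{i'j'}.
\end{equation}

\begin{lemma}\label{lem:unique}
A solution of the relations \eqref{eq:three} in $\R_{>0}^\B$, or of the relations \eqref{eq:trop} in $\R^\B$, is determined by its values on the sets $K_{ij}$.
\end{lemma}
\begin{proof}
Suppose that $I$ is not one of the $K_{ij}$. Let $d=\max I$, and let $a$ and $c$ be the smallest and largest elements of $[d]\setminus I$. There is some $b\in I$ with $a<b<c$. Write $I=Sbd$. The relation for $S$ and $a<b<c<d$ expresses the value at $I$ through the values at five other sets. Of these, $Sab$, $Sac$, and $Sbc$ have smaller maximum, while $Sad$ and $Scd$ have the same maximum and a smaller value of $c-a$. The claim follows by lexicographic induction on $(d,c-a)$.
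\end{proof}

\subsection{}
Define a piecewise-linear map $p:\R^N\to\R^\B$ and a linear map $\pi:\R^\B\to\R^N$ by
$$
p(y)_I=\Trop\Delta_I(y),\qquad \pi(q)_{ij}=q_{K_{ij}}-q_{K_{i-1,j}}-q_{K_{i,j-1}}+q_{K_{i-1,j-1}}.
$$
Thus $\pi(q)=y$ if and only if $q_{K_{ij}}-q_{[k]}=\sum_{i'\leq i,\,j'\leq j}y_{i'j'}$ for all $i,j$. Let $\one\in\R^\B$ be the all-ones vector.

\begin{proposition}\label{prop:param}\
\begin{enumerate}
\item We have $\Gr(k,n)_{>0}=\{V(x)\mid x\in\R^N_{>0}\}$.
\item For $y\in\R^N$, we have $p(y)\in\Dr(k,n)_{>0}$ and $\pi(p(y))=y$.
\item For $q\in\Dr(k,n)_{>0}$, we have $p(\pi(q))=q-q_{[k]}\one$.
\end{enumerate}
\end{proposition}
\begin{proof}
Each $V(x)$ lies in $\Gr(k,n)_{>0}$. Given $V\in\Gr(k,n)_{>0}$ with $\Delta_{[k]}(V)=1$, define $x$ by $\log x=\pi(\log\Delta(V))$. By \eqref{eq:monomial}, $V$ and $V(x)$ have the same Pl\"ucker coordinates on the $K_{ij}$, so they are equal by Lemma~\ref{lem:unique}. This gives (1). Applying $\Trop$ to \eqref{eq:three} and \eqref{eq:monomial} gives (2). The two sides of (3) satisfy \eqref{eq:trop} and agree on the $K_{ij}$, so they too are equal.
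\end{proof}

\begin{corollary}\label{cor:finite}
We have $\Trop_{>0}\Gr(k,n)=\Dr(k,n)_{>0}$.
\end{corollary}
\begin{proof}
For $y\in\Q^N$, the matrix $V(t^y)$ realizes $p(y)$, and rescaling a row adds any rational multiple of $\one$. These vectors are dense in $\Dr(k,n)_{>0}$ by Proposition~\ref{prop:param}(3).
\end{proof}

Finally, for $y\in\R^N$, $x\in\R_{>0}^N$, and real $t\to 0^+$, we have
\begin{equation}\label{eq:initial}
\Delta_I(t^yx)=t^{p(y)_I}(z_I+o(1)),
\end{equation}
where $z_I=z_I(y,x)>0$ is the sum of the terms of $\Delta_I(x)$ with exponent in $\N[\Delta_I]^y$. The polynomials \eqref{eq:monomial} have only one term, so
\begin{equation}\label{eq:key}
\pi(\log z(y,x))=\log x\qquad\text{for every }y.
\end{equation}

\section{Subdivisions of the hypersimplex}\label{sec:sub}

\subsection{}
The six sets in \eqref{eq:trop} are the vertices of an octahedral face of $\Delta(k,n)$. Call a diagonal $\{I,J\}$ of this octahedron {\it short} for $q\in\R^\B$ if $q_I+q_J$ is minimal among the three diagonals. Then \eqref{eq:trop} says that $\{Sac,Sbd\}$ and at least one other diagonal are short.

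\begin{lemma}\label{lem:oct}
Let $F$ be a cell of $\tDelta(q)$ containing the center of an octahedron. Then the short diagonals of this octahedron are exactly its diagonals contained in $F$.
\end{lemma}
\begin{proof}
Adding an affine function of $e_I$ to $q_I$ changes the three sums equally. So we may assume that $q\geq 0$, with zero set $F$. Write the center as a convex combination of vertices of $F$. Only vertices of the octahedron occur, since it is a face, and opposite vertices have equal weight. Thus $F$ contains a diagonal, and the minimal sum is $0$.
\end{proof}

\begin{proposition}\label{prop:positroid}
For $q\in\R^\B$, we have $q\in\Dr(k,n)_{>0}$ if and only if $\tDelta(q)\in\D(k,n)$.
\end{proposition}
\begin{proof}
Let $q\in\Dr(k,n)_{>0}$. We may assume $q=p(y)$. Let $F$ be the cell on which $q_I+\sum_{i\in I}a_i$ is minimal. Multiply the $i$-th column of $V(t^y)$ by $t^{a_i}$ and let $t\to 0^+$. By \eqref{eq:initial}, the limit in $\Gr(k,n)$ has positive Pl\"ucker coordinates on $F$ and zero coordinates elsewhere. Hence $F$ is a positroid.

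Conversely, let $\tDelta(q)\in\D(k,n)$, and fix an octahedron. A maximal cell $F$ containing its center is the matroid of some $V\in\Gr(k,n)_{\geq 0}$. By Lemma~\ref{lem:oct}, the short diagonals correspond to the nonzero terms of \eqref{eq:three} at $V$. There is at least one such term and all terms are nonnegative, so there is one on each side. This is \eqref{eq:trop}.
\end{proof}

\subsection{}\label{ssec:fans}
By Proposition~\ref{prop:positroid}, $\Dr(k,n)_{>0}$ is the disjoint union of the cones $C(\tDelta)$, $\tDelta\in\D(k,n)$. This is its {\it secondary fan structure}. In the {\it Pl\"ucker fan structure}, two vectors lie in the same relatively open cone when they have the same short diagonals. The {\it positive fan structure} is given by the common domains of linearity of the $q_I$, viewed as functions of the $q_{K_{ij}}$. By Proposition~\ref{prop:param}, it is the pullback under $\pi$ of the normal fan of $P=\N[\prod_I\Delta_I]$. The next result says that the three structures agree. It is not needed for Theorem~\ref{thm:top}.

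\begin{proposition}\label{prop:fans}
For $q,q'\in\Dr(k,n)_{>0}$, the following are equivalent:
\begin{enumerate}
\item $\tDelta(q)=\tDelta(q')$;
\item $q$ and $q'$ have the same short diagonals;
\item $P^{\pi(q)}=P^{\pi(q')}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1)$\Rightarrow$(2) is Lemma~\ref{lem:oct}.

(2)$\Rightarrow$(1). The hyperplanes on which a sum of consecutive coordinates is an integer cut $\Delta(k,n)$ into simplices called alcoves \cite{LP}. The vertices of an alcove form a closed walk that uses each step $\alpha_i=e_{i+1}-e_i$, $i\in\Z/n\Z$, once. Crossing an interior wall interchanges two consecutive steps, replacing a vertex $v+\alpha_i$ by $v+\alpha_j$ while keeping $v$ and $v+\alpha_i+\alpha_j$. These four points are $0$-$1$ vectors, so $i,i+1,j,j+1$ are distinct and $v=e_{Sij}$ for some $S$ disjoint from them. In the resulting octahedron, $\{v,v+\alpha_i+\alpha_j\}$ is the diagonal $\{Sac,Sbd\}$, which is short.

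Extend $e_I\mapsto q_I$ affinely over each alcove. We have just seen that this function is convex across every interior wall, and it is affine across the wall exactly when $\{v+\alpha_i,v+\alpha_j\}$ is also short. The function is therefore convex, and $\tDelta(q)$ is obtained from the alcove triangulation by erasing the walls where this second diagonal is short.

(2)$\Rightarrow$(3). The vectors $r$ with the same short diagonals as $q$ form a relatively open convex cone inside $\Dr(k,n)_{>0}$. On it, $\Trop(\prod_I\Delta_I)(\pi(r))=\sum_I(r_I-r_{[k]})$ is linear. Apply Lemma~\ref{lem:linear}.

(3)$\Rightarrow$(2). The vectors $\pi(q)$ and $\pi(q')$ select the same face of each Minkowski summand of $P$, in particular of $\N[\Delta_{Sac}\Delta_{Sbd}]$. By \eqref{eq:three}, a diagonal $\{I,J\}$ of this octahedron is short exactly when $\N[\Delta_I\Delta_J]$ meets that face.
\end{proof}

\section{Nonnegative configuration space is a polytope}\label{sec:top}

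\subsection{}
For $m\in\W$, consider the positive polynomial
$$
f_m(x)=\prod_I\Delta_I(x)^{m_I}=\sum_u \gamma_{m,u}\,x^u.
$$
Let $f=\sum_{m\in\W}f_m$, let $\U$ be the set of exponents of $f$, and let $Q=\N[f]=\Conv(\U)$.

\begin{lemma}\label{lem:Q}
For $q,q'\in\Dr(k,n)_{>0}$, we have $Q^{\pi(q')}\subseteq Q^{\pi(q)}$ if and only if $\tDelta(q')$ refines $\tDelta(q)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:param}(3), for $r\in\Dr(k,n)_{>0}$ we have
\begin{equation}\label{eq:fm}
\Trop f_m(\pi(r))=\langle m,\,r-r_{[k]}\one\rangle.
\end{equation}
Adding a multiple of $\one$ to $r$ does not change $\W^r$. So $\W^r$ is the set of $m$ for which $\N[f_m]$ meets $Q^{\pi(r)}$. Together with Theorem~\ref{thm:KSZ}(1), this gives the ``only if'' direction.

The cone $C=C(\tDelta(q'))$ lies in $\Dr(k,n)_{>0}$ by Proposition~\ref{prop:positroid}. Fix $m\in\W^{q'}$. For all $r\in C$ we have $m\in\W^r$, so $\Trop f(\pi(r))$ equals the linear function \eqref{eq:fm}. By Lemma~\ref{lem:linear}, $Q^{\pi(r)}=Q^{\pi(q')}$ for all $r\in C$. If $\tDelta(q')$ refines $\tDelta(q)$, then $q$ is a limit of such $r$, and so $Q^{\pi(q')}\subseteq Q^{\pi(q)}$.
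\end{proof}

Since $\pi$ maps $\Dr(k,n)_{>0}$ onto $\R^N$, the rule $G=Q^{\pi(q)}\mapsto\tDelta_G:=\tDelta(q)$ is a bijection from the nonempty faces of $Q$ to $\D(k,n)$. It takes inclusion to refinement. The relatively open normal cone of $G$ is $\pi(C(\tDelta_G))$, and the fibers of $\pi$ on $\Dr(k,n)_{>0}$ are the lines parallel to $\one$. Hence
\begin{equation}\label{eq:dim}
\dim G=N+1-\dim C(\tDelta_G).
\end{equation}
The cone of the trivial subdivision is the $n$-dimensional space of affine functions, so $\dim Q=N-(n-1)$.

\subsection{}
Let $Y\subset\PP^\U_{\geq 0}$ be as in Theorem~\ref{thm:moment}, and define
$$
\varphi:Y\longrightarrow\PP^\W_{\geq 0},\qquad \varphi(\xi)=\Big[\sum_{u}\gamma_{m,u}\,\xi_u\Big]_{m\in\W}.
$$
The $\gamma_{m,u}$ are nonnegative, and each $u\in\U$ occurs in some $f_m$. Thus $\varphi$ is well defined and continuous.

\begin{theorem}\label{thm:homeo}
The map $\varphi$ is a homeomorphism from $Y$ onto $\Ch(k,n)_{\geq 0}$, and $\varphi(Y_G)=\Theta_{\tDelta_G,>0}$ for each nonempty face $G$ of $Q$.
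\end{theorem}
\begin{proof}
By \eqref{eq:chow}, we have $\varphi(\xi(Q,x))=[f_m(x)]_m=\overline{T\cdot V(x)}$. The space $Y$ is the closure of $Y_Q$ and is compact. So Proposition~\ref{prop:param}(1) gives $\varphi(Y)=\Ch(k,n)_{\geq 0}$.

Next we compute $\varphi$ on $Y_G$. Choose $y\in\Z^N$ with $G=Q^y$, and put $q=p(y)\in\Z^\B$, so that $\tDelta(q)=\tDelta_G$. Let $x\in\R^N_{>0}$ and $z=z(y,x)$. By \eqref{eq:xi} and \eqref{eq:initial},
\begin{equation}\label{eq:phi}
\varphi(\xi(G,x))\ \text{ has coordinates $z^m$ for $m\in\W^q$, and $0$ otherwise.}
\end{equation}
By \eqref{eq:chow}, this is the point $\lim_{t\to 0}(t^qz)\cdot X_\B$. By Theorem~\ref{thm:KSZ}(2), it is the cycle $\sum_F\mu_F\,(z\cdot X_F)$, summed over the maximal cells of $\tDelta_G$. Thus $\varphi(Y_G)\subseteq\Theta_{\tDelta_G,>0}$. The subdivisions $\tDelta_G$ are distinct and the sets $\varphi(Y_G)$ cover $\Ch(k,n)_{\geq 0}$. So equality holds, and different $Y_G$ have disjoint images.

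It remains to show that $\varphi$ is injective on $Y_G$. Suppose that $\varphi(\xi(G,x))=\varphi(\xi(G,x'))$, and put
$$
r=\log z(y,x)-\log z(y,x')\in\R^\B.
$$
By \eqref{eq:phi}, $\langle m,r\rangle$ is constant for $m\in\W^q$. Hence $\W^{q+\epsilon r}=\W^q$ for small $\epsilon>0$, which means that $q+\epsilon r\in C(\tDelta_G)\subset\Dr(k,n)_{>0}$. Lemma~\ref{lem:Q} now gives $Q^{y+\epsilon\pi(r)}=G=Q^y$, so the linear function $\langle\,\cdot\,,\pi(r)\rangle$ is constant on $G$. But $\pi(r)=\log x-\log x'$ by \eqref{eq:key}. Therefore $x^u/(x')^u$ is independent of $u\in\U\cap G$, that is, $\xi(G,x)=\xi(G,x')$.

Thus $\varphi$ is a continuous bijection from a compact space onto a Hausdorff space, and so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bij} and~\ref{thm:top}]
Composing $\varphi^{-1}$ with the moment map gives a homeomorphism $\Ch(k,n)_{\geq 0}\to Q$ that sends $\Theta_{\tDelta_G,>0}$ onto the relative interior of $G$. Lemma~\ref{lem:Q} gives the closure relations, and \eqref{eq:dim} gives the dimensions. This proves Theorem~\ref{thm:top}.

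It also shows that $\tDelta\mapsto\Theta_{\tDelta,>0}$ is a bijection from $\D(k,n)$ to the set of positive Chow cells. By Propositions~\ref{prop:positroid} and~\ref{prop:fans}, $\tDelta\mapsto\overline{C(\tDelta)}$ is a bijection from $\D(k,n)$ to the set of cones of $\Dr(k,n)_{>0}$. This space equals $\Trop_{>0}\Gr(k,n)$ by Corollary~\ref{cor:finite}, and Theorem~\ref{thm:bij} follows.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:Q} and Proposition~\ref{prop:fans}, the polytopes $Q$ and $P$ have the same normal fan, and hence the same face lattice. So $Q$ may be replaced in Theorem~\ref{thm:top} by the Minkowski sum $P=\sum_I\N[\Delta_I]$. Up to a choice of coordinates, this is the polytope $P(k,n)$ of \cite{ALS}.
\end{remark}

\subsection{}
As an example, take $(k,n)=(2,4)$. Then
$$
V(x)=\begin{bmatrix}0&1&x_{11}&x_{11}x_{12}\\-1&0&x_{11}x_{21}&x_{12}x_{21}(x_{11}+x_{22})\end{bmatrix},
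$$
and $[\Delta_{12}\Delta_{34}:\Delta_{14}\Delta_{23}:\Delta_{13}\Delta_{24}]=[x_{22}:x_{11}:x_{11}+x_{22}]$. The secondary polytope of the octahedron is a triangle, and up to a common factor the $f_m$ are quadratic monomials in these three products. The polytope $Q$ is a segment, and $Y=[0,\infty]$ has the coordinate $x_{22}/x_{11}$. At $0$ the octahedron is split along the square $\{13,14,23,24\}$, and at $\infty$ it is split along the square $\{12,13,24,34\}$.

\section{Realizability for arbitrary support}\label{sec:real}

\subsection{}
In this section we allow $0\leq k\leq n$ and any ordered ground set. Let $q$ be a positive tropical Pl\"ucker vector with entries in $\Q\cup\{\infty\}$ and support $\M$. If $i$ is not a coloop of $\M$, the {\it deletion} $q\setminus i$ is the restriction of $q$ to the sets avoiding $i$. If $i$ is not a loop, the {\it contraction} $q/i$ is the vector $J\mapsto q_{Ji}$. Both inherit the relations \eqref{eq:trop}, and their supports are the matroids $\M\setminus i$ and $\M/i$.

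We work with vectors $v_i$ in a $k$-dimensional $\RR$-vector space $E$ equipped with a nonzero alternating $k$-form $\det$. Write $v_I$ for the list of the $v_i$, $i\in I$, in increasing order, and put $\Delta_I=\det(v_I)$. Call $I$ {\it correct} if $\Delta_I\geq 0$ and $\val\Delta_I=q_I$. A {\it realization} of $q$ is a choice of $E$, $\det$, and the $v_i$ for which every $I$ is correct. For $k>0$ this is the same as a matrix realizing $q$. For $k=0$ the form $\det$ is a nonzero scalar. We set $t^\infty=0$.

\begin{proposition}\label{prop:extend}
Suppose that $n$ is not a coloop of $\M$. Then every realization $v_1,\ldots,v_{n-1}$ of $q\setminus n$ extends to a realization $v_1,\ldots,v_n$ of $q$.
\end{proposition}
\begin{proof}
We use induction on $n$. The case $k=0$ is trivial, so let $k>0$ and put $m=n-1$. The vectors $v_1,\ldots,v_m$ span $E$, and a subset of $[m]$ is independent in $\M$ exactly when its vectors are independent. If $v_m=0$, then $m$ is a loop, and every set containing $m$ is correct for any choice of $v_n$. In that case we apply the inductive hypothesis to $q\setminus m$. So assume that $v_m\neq 0$.

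\smallskip
\noindent{\bf Step 1: sets containing $m$.}
Some basis inside $[m]$ contains $m$, so $n$ is not a coloop of $\M/m$. The images $\bar v_1,\ldots,\bar v_{n-2}$ in $E/\RR v_m$, with the form $\det(\,\cdot\,,v_m)$, realize $(q/m)\setminus n$. By induction, the image of some $w\in E$ extends them to a realization of $q/m$. Put
$$
v_n=-w+s\,v_m,\qquad s\in\RR.
$$
For $S\subseteq[n-2]$ of size $k-2$ we have $\Delta_{Smn}=\det(v_S,w,v_m)$. So all sets containing $m$ are correct, whatever $s$ is.

The sets that remain are the $Jn$ with $J\subseteq[n-2]$. For $a<b<m$ outside $S$ with $Sam\in\M$, the relation \eqref{eq:three} gives
\begin{equation}\label{eq:rec}
\Delta_{Sbn}=\frac{\Delta_{Sab}\Delta_{Smn}+\Delta_{San}\Delta_{Sbm}}{\Delta_{Sam}}.
\end{equation}
Every set on the right is known to be correct, except possibly $San$. Comparing with \eqref{eq:trop}, we obtain:
\begin{equation}\label{eq:step}
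\text{if $a<b<m$, $Sam\in\M$, and $San$ is correct, then $Sbn$ is correct.}
\end{equation}

\smallskip
\noindent{\bf Step 2: sets $Jn$ with $Jm\in\M$.}
These $J$ form the set $\J$ of bases among $\bar v_1,\ldots,\bar v_{n-2}$. Let $J_0$ be the lexicographically first one. Since $\Delta_{J_0m}\neq 0$, we can choose $s$ so that $\Delta_{J_0n}=t^{q_{J_0n}}$. Then $J_0n$ is correct.

Let $J\in\J$ be different from $J_0$. The least element $a$ of the symmetric difference of $J$ and $J_0$ lies in $J_0$. The elements of $J$ below $a$ also lie in $J_0$, so the expansion of $\bar v_a$ in the basis $\bar v_J$ involves some $b>a$. Write $J=Sb$. Then $Sa\in\J$ precedes $J$, and \eqref{eq:step} shows by lexicographic induction that $Jn$ is correct.

\smallskip
\noindent{\bf Step 3: sets $Jn$ with $Jm\notin\M$.}
If $J$ is dependent, then $\Delta_{Jn}=0$ and $q_{Jn}=\infty$, so $Jn$ is correct. Otherwise $v_J$ spans a hyperplane $H$ containing $v_m$. As $v_m\neq 0$, we can write $J=Sb$ so that $v_S,v_m$ is also a basis of $H$. Choose $a\in[n-2]$ with $v_a\notin H$. Then $Sab$ and $Sam$ belong to $\M$, while $Sbm$ does not.

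If $a<b$, then $San$ is correct by Step 2, and \eqref{eq:step} applies. If $b<a$, then \eqref{eq:trop} for $b<a<m<n$ reads
$$
\infty=q_{Sbm}+q_{San}=\min(q_{Sab}+q_{Smn},\;q_{Sbn}+q_{Sam}).
$$
Hence $q_{Smn}=q_{Sbn}=\infty$. Since $Smn$ is correct, $\Delta_{Smn}=0$, that is, $v_n\in H$. Thus $\Delta_{Sbn}=0$, and $Jn=Sbn$ is correct.
\end{proof}

\subsection{}
We can now finish the argument.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We use induction on $n$. For $k=0$, take $\det=t^{q_\emptyset}$. If $n$ is a coloop, realize $q/n$ in a space $E'$, and take $E=E'\oplus\RR v_n$ with the form for which $\det(\,\cdot\,,v_n)$ is the given form on $E'$. If $n$ is not a coloop, realize $q\setminus n$ and apply Proposition~\ref{prop:extend}.

Finally, $\Dr(\M)_{>0}$ is a finite union of closed rational polyhedral cones in $\R^\M$. It is therefore the closure of its rational points, and so it equals $\Trop_{>0}\Pi_\M$.
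\end{proof}

\begin{remark}
We did not assume that $\M$ is a positroid; this is a consequence. Indeed, replacing every finite entry of $q$ by $0$ preserves \eqref{eq:trop}. The constant terms of the Pl\"ucker coordinates of a realization of the new vector then give a point of $\Gr(k,n)_{\geq 0}$ with matroid $\M$. In particular, Proposition~\ref{prop:extend} reproves the theorem of Ardila, Rinc\'on, and Williams \cite{ARW} that positively oriented matroids are realizable.
\end{remark}

\end{document}
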